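\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Lie}[1]{\mathfrak{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Case}[2]{\par\medskip\noindent\emph{Case #1. #2}}

\begin{document}

\title{Cartan-decomposition subgroups of $\SO(2,n)$ via Jordan types}
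\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H.~Oh and D.~Witte found all the closed, connected subgroups $H$ of
$G=\SL(3,\R)$ or $\SO(2,n)$ such that $G=CHC$ for some compact set~$C$.
We give a short proof of their classification, and state it as a single
criterion that is invariant under conjugation. The criterion involves the
Jordan types of the nilpotent elements in the Lie algebra of~$H$, and the sign
of one real number. The proof uses elementary inequalities for singular values
and a winding number.
\end{abstract}

\maketitle

\section{Introduction}

\begin{notation}
The letter $G$ stands for $\SL(3,\R)$ or for $\SO(2,n)$, $n\ge3$. The latter
is defined by the form $2v_1v_{n+2}+2v_2v_{n+1}+\sum_{i=3}^n v_i^2$. Let $K$,
$A$ and $N$ consist of the elements of $G$ that are, respectively, orthogonal,
positive diagonal, and unipotent upper triangular. Then $G=KAN=KAK$. Lie
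algebras are written in the corresponding German letters.
\end{notation}

\begin{defn}[{\cite[Defn.~1.2]{OW}}]
A closed, connected subgroup $H$ is a \emph{Cartan-decomposition subgroup}, or
\emph{CDS}, if $G=CHC$ for some compact $C\subset G$.
\end{defn}

For such a subgroup, only compact subgroups of $G$ can act properly on $G/H$.
This is the Calabi-Markus phenomenon. Oh and Witte \cite{OW} determined all
the Cartan-decomposition subgroups of $G$ by going through the subgroups of
$AN$ and estimating the Cartan projection of each. (The general case reduces
to subgroups of $AN$; see Lemma~\ref{reduce}.) A.~Iozzi and D.~Witte extended
the calculation to $\operatorname{SU}(2,n)$ in \cite{IW1}. In \cite{IW2} they
shortened its application to compact quotients, for which only subgroups of
large dimension need to be classified. We reprove the whole classification.

\begin{defn}\label{typedef}
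The \emph{type} of a nonzero $X\in\Lie n$ is the list of the sizes of its
Jordan blocks, omitting blocks of size~$1$. The table shows the types that
occur (see Lemma~\ref{types}), and attaches a constant $\kappa(X)$ to each.
\[
\begin{array}{c|cc|cccc}
G&\multicolumn{2}{c|}{\SL(3,\R)}&\multicolumn{4}{c}{\SO(2,n)}\\ \hline
\text{type}&(2)&(3)&(2,2)&(3,3)&(3)&(5)\\
\kappa&3/2&0&1/2&0&1/4&0
\end{array}
\]
A subalgebra of $\Lie n$ is \emph{pure} if all its nonzero elements have the
same type, where $(2,2)$ and $(3,3)$ count as the same. Otherwise it is
\emph{mixed}.
\end{defn}

\begin{thm}\label{main}
Let $H$ be a closed, connected subgroup of $AN$, and put
$\Lie u=\Lie h\cap\Lie n$. Then $H$ is a CDS if and only if either
\begin{enumerate}
\item $\dim\Lie h/\Lie u=2$; or
\item $\Lie u$ is mixed; or
\item $G=\SL(3,\R)$ and $\dim H\ge3$; or
\item $\Lie h=\R Z\oplus\Lie u$, there is a nonzero $X\in\Lie u$ with
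$[Z,X]=\lambda X$, and, for
\[ \delta=\lambda^2-\kappa(X)\tr(Z^2), \]
either $\delta<0$, or $\delta=0$ and the nilpotent part of $Z$ belongs
to~$\Lie u$.
\end{enumerate}
When \textup{(1)--(3)} fail, the outcome of the test in \textup{(4)} is the
same for all choices of $Z$ and of the eigenvector~$X$.
\end{thm}

This is equivalent to Theorems 4.5, 5.3, 6.1 and 6.3 of \cite{OW} taken
together; Remarks \ref{cmpSL}, \ref{cmpN} and~\ref{cmpAN} give the translation.
We also deduce the two lists of minimal examples in
\cite[Thms.~1.8 and~1.14]{OW}.

\begin{cor}\label{minSL}
Up to automorphisms of $\SL(3,\R)$, its minimal Cartan-decomposition subgroups
are $A$ and the groups
\[
\begin{pmatrix}1&r&s\\0&1&r\\0&0&1\end{pmatrix},\
\begin{pmatrix}e^{pt}&r&0\\0&e^{qt}&0\\0&0&e^{-(p+q)t}\end{pmatrix},\
\begin{pmatrix}e^t&te^t&s\\0&e^t&r\\0&0&e^{-2t}\end{pmatrix},\
\begin{pmatrix}e^t\cos ct&e^t\sin ct&s\\-e^t\sin ct&e^t\cos ct&r\\0&0&e^{-2t}\end{pmatrix}.
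\]
Here $r,s,t$ range over $\R$, and the constants satisfy $\max\{p,q\}=1$,
$\min\{p,q\}\ge-1/2$ and $c\ne0$.
\end{cor}

\begin{cor}\label{minSO}
Let $v_1,v_2,\dots$ be the standard basis of $\R^{n-2}$. In the coordinates of
Notation~\ref{coords}, the minimal Cartan-decomposition subgroups of $\SO(2,n)$
that lie in $N$ are represented up to conjugacy, without repetition, by the Lie
algebras
\[
\Lie m_1^\epsilon=\{(r,0,\epsilon rv_1,s)\},\quad
\Lie m_2^\epsilon=\{(r,sv_1,\epsilon rv_2,0)\},\quad
\Lie m_3^\epsilon=\{(0,sv_1+\epsilon rv_3,rv_2,0)\}.
\]
Here $r,s$ range over $\R$, $\epsilon\in\{0,1\}$, and an algebra is omitted if
it requires some $v_i$ with $i>n-2$. So there are three classes for $n=3$, five
for $n=4$, and six for $n\ge5$.
\end{cor}

Three things make the proof short. First, we sort the algebras $\Lie u$ by
Jordan type before choosing coordinates. A pure algebra can be moved, together
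with~$H$, into a standard position. After that, one argument for each type
covers the semidirect products and the other subgroups together. Second, we
never determine the Cartan projection of~$H$. We either exhibit curves along
both walls of the Weyl chamber, or show that $H$ moves away from one wall. This
removes the need for o-minimality, which \cite{OW} uses to turn sequences into
curves and to bound dimensions. Third, moving away from a wall requires only a
one-sided bound on the second singular value. Such a bound comes from deleting
a row or passing to a submatrix, so we need not estimate all the $2\times2$
minors.

Several ideas are borrowed. The use of the Cartan projection in this subject is
due to Y.~Benoist \cite{Ben} and T.~Kobayashi \cite{Kob}. From \cite{OW} we take
the coordinates and the principle that it suffices to reach both walls
\cite[Prop.~3.14]{OW}. The curves in Proposition~\ref{mixed} also appear in
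\cite[\S5]{OW}; we handle two of them at once by recognizing them as Cayley
transforms. Moving away from a wall is known as regularity, or divergence, in
the theory of discrete groups. See \cite[\S5.4]{KL} and \cite{DT} for unipotent
and abelian subgroups of $\SL(3,\R)$; the rank test of
Lemma~\ref{tests}(1) is used in \cite{DT}. We assume no result from any of
these papers. The asymptotic formulas of \cite{OW} for the Cartan projections
of the remaining subgroups are not needed for the classification, and we do not
rederive them.

Sections \ref{prelim} and~\ref{general} contain the arguments common to both
groups. Section~\ref{SL} treats $\SL(3,\R)$. Sections \ref{inN}
and~\ref{notinN} treat $\SO(2,n)$, first inside $N$ and then outside it.

\section{Preliminaries on Lie groups}\label{prelim}

The facts in this section are standard. Every connected subgroup $H$ of $AN$ is
closed, and $\exp\colon\Lie h\to H$ is a diffeomorphism. We write $U=H\cap N$.
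Its Lie algebra $\Lie u$ is the set of nilpotent elements of~$\Lie h$. Hence
neither side of Theorem~\ref{main} is affected by an automorphism of $G$ of the
form $g\mapsto cgc^{-1}$ or $g\mapsto c(g^T)^{-1}c^{-1}$ that carries $H$
into~$AN$.

\begin{notation}
Let $\alpha,\beta$ be the simple roots, $\Lie u_\omega$ the root space of a root
$\omega$, and $U_\omega=\exp\Lie u_\omega$. Let $e_i$ be the standard basis
vectors and $E_{ij}$ the matrix units.
\end{notation}

\begin{lem}\label{flag}
Suppose that $H\subset AN$ preserves a line $\ell$ and a plane
$\Pi\supset\ell$, with $\Pi$ totally isotropic if $G=\SO(2,n)$. After
conjugating by an element of $\GL(3,\R)$ or $\Or(2,n)$, we have $\ell=\R e_1$,
$\Pi=\langle e_1,e_2\rangle$, and still $H\subset AN$.
\end{lem}

\begin{proof}
The flag can be moved to the standard one (by Witt's theorem, for $\SO(2,n)$).
An element of $G$ that preserves the standard flag is upper triangular, apart
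from an orthogonal middle block in the case of $\SO(2,n)$. If its eigenvalues
are positive, it therefore lies in $AN$.
\end{proof}

\begin{lem}\label{jordan}
Let $Z\in\Lie a+\Lie n$ have diagonal part $S$. Then $Z$ is conjugate under $N$
to an element $S+Y$ with $Y\in\Lie n$ and $[S,Y]=0$.
\end{lem}

\begin{proof}
If $\omega(S)\ne0$, conjugation by $\exp(Z_\omega/\omega(S))$ removes the
$\Lie u_\omega$-component $Z_\omega$ of~$Z$, and otherwise changes only
components of greater height. Do this in order of increasing height.
\end{proof}

\begin{cor}\label{rank2}
If $H\subset AN$ and $\dim\Lie h/\Lie u=2$, then $H$ contains a conjugate
of~$A$, so it is a CDS.
\end{cor}

\begin{proof}
By the lemma we may assume that $\Lie h$ contains some $S\in\Lie a$ on which no
root vanishes. Decomposing $\Lie h$ under $\ad S$ gives
$\Lie h=(\Lie h\cap\Lie a)\oplus\Lie u$, so $\Lie a\subset\Lie h$.
\end{proof}

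\begin{notation}\label{SY}
Whenever $\Lie h=\R Z\oplus\Lie u$, we use Lemma~\ref{jordan} to arrange that
$Z=S+Y$, with $0\neq S\in\Lie a$ and $[S,Y]=0$. This conjugation preserves each
ideal of $\Lie a+\Lie n$. Either $Y=0$, or $Y\in\Lie u_\omega$ for the unique
positive root $\omega$ that vanishes on~$S$. Since $\ad S$ is the semisimple
part of $\ad Z$, it preserves $\Lie u$, and $[Z,X]=\lambda X$ implies
$[S,X]=\lambda X$. If $Y\in\Lie u$, we replace $Z$ by~$S$, which does not
change~$\delta$. Thus
\[ H=\exp(\R Z)\,U,\qquad\text{and either $Y=0$ or $Y\notin\Lie u$.} \]
The test in Theorem~\ref{main}(4) now reads: $\delta<0$, or $\delta=0$ and
$Y=0$. We are free to replace $Z$ by~$-Z$.
\end{notation}

\begin{lem}\label{reduce}
For each closed, connected $H\subset G$, there are a compact subgroup $C$ and a
closed, connected subgroup $H'$ of a conjugate of $AN$, such that $CH=CH'$ and
$\dim H'\le\dim H$. In particular, $H$ is a CDS if and only if $H'$ is.
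\end{lem}

\begin{proof}
Let $L$ be the identity component of the Zariski closure of~$H$. It
normalizes~$H$. The Levi and Iwasawa decompositions give a compact subgroup $C$
and a connected subgroup $B$, triangularizable over~$\R$, such that
multiplication $C\times B\to L$ is a diffeomorphism. Any such $B$ is conjugate
into $AN$, because the maximal connected triangularizable subgroups of $G$ are
conjugate \cite{Mos}. The group $CH$ is closed and connected, and it is
diffeomorphic to $C\times H'$ for $H'=CH\cap B$.
\end{proof}

\section{General results on Cartan-decomposition subgroups}\label{general}

\begin{notation}
We write $f\ll g$ for $f=O(g)$, and $f\asymp g$ for $f\ll g\ll f$. The singular
values of a matrix $g$ are $\|g\|=\sigma_1(g)\ge\sigma_2(g)\ge\cdots$. We use
three familiar properties.
\begin{itemize}
\item Passing to a submatrix does not increase $\sigma_i$.
\item $\sigma_{i+1}(g)$ is the distance from $g$ to the matrices of rank at
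most~$i$. In particular, $\sigma_2(g)$ is at most the norm of $g$ with its first
row deleted.
\item $\sigma_i(cgc')\le\|c\|\,\sigma_i(g)\,\|c'\|$.
\end{itemize}
Put $\gamma_i=\log(\sigma_i/\sigma_{i+1})$ and
$\gamma=(\gamma_1,\gamma_2)\colon G\to[0,\infty)^2$. This is the Cartan
projection, written in the coordinates $\alpha,\beta$. It is continuous, proper
and onto, and its fibers are the double cosets of~$K$. Inversion interchanges
$\gamma_1$ and $\gamma_2$ in $\SL(3,\R)$. In $\SO(2,n)$ it preserves both, and
$\sigma_3=1$.
\end{notation}

\begin{defn}
A subgroup $H$ \emph{follows wall $i$} if $\gamma_i$ is bounded on some
continuous curve $h_t\to\infty$ in $H$ (with $t\ge1$). It \emph{avoids wall $i$}
if $\gamma_i(h)\to\infty$ as $h\to\infty$ in~$H$.
\end{defn}

\begin{prop}[{cf.~\cite[Props.~3.13 and~3.14]{OW}}]\label{walls}
Let $H$ be a connected subgroup of $AN$.
\begin{enumerate}
\item If $H$ avoids a wall, or $\dim H\le1$, then $H$ is not a CDS.
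\item If $H$ follows both walls and $\dim H\ge2$, then $H$ is a CDS.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Multiplication by elements of a compact set changes $\gamma$ by a bounded
amount. So if $H$ is a CDS, every point of the quadrant is within a bounded
distance of $\gamma(H)$. This fails if $H$ avoids a wall. If $H=\exp(\R Z)$,
the minors of $\exp tZ$ are linear combinations of functions $t^je^{ct}$ with
$c$ real. Since $\sigma_1\cdots\sigma_k$ is comparable to the largest
$k\times k$ minor, we get $\gamma(\exp tZ)=tv+(\log t)w+O(1)$ for some
$v,w\in\R^2$ as $t\to+\infty$, and likewise for~$-Z$. Thus $\gamma(H)$ has at
most two limiting directions.

(2) Choose curves $c_1,c_2$ from $e$ to infinity in $H$, with $\gamma_i\le R$
on~$c_i$. Suppose that $\gamma(H)$ misses a point $p\in(R,\infty)^2$. Since $H$
is simply connected, the vector $\gamma-p$ has a continuous argument
$\theta\colon H\to\R$, with $-\pi<\theta(e)<-\pi/2$. On $c_i$ the $i$th
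coordinate of $\gamma-p$ is negative, so
\[ -3\pi/2<\theta<-\pi/2\ \text{ on }c_1,\qquad -\pi<\theta<0\ \text{ on }c_2. \]
Outside a large ball in $H\cong\R^d$, the sum of the coordinates of $\gamma-p$
is positive. This region is connected, so on it
$\theta\in(-\pi/4,3\pi/4)+2\pi k$ for a single integer~$k$. The curve $c_1$
gives $k=-1$, and $c_2$ gives $k=0$, a contradiction. Hence
$\gamma(H)\supset(R,\infty)^2$. That is, $KHK$ contains a translate $A^+a$ of the
positive Weyl chamber, and $G=KA^+K=KHKa^{-1}K$.
\end{proof}

\begin{lem}\label{tests}
\begin{enumerate}
\item If $h_t\to\infty$ is a curve in $H$, and some scalar multiples of $h_t$
converge to a matrix of rank at least~$2$, then $H$ follows wall~$1$.
\item Let $H=\exp(\R Z)U$. If $U$ avoids wall $i$, and
$\gamma_i(\exp(tZ)u)\to\infty$ as $|t|\to\infty$, uniformly in $u\in U$, then
$H$ avoids wall~$i$.
\end{enumerate}
\end{lem}

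\begin{proof}
(1) The ratio $\sigma_1/\sigma_2$ has a finite limit along the curve.
(2) A bound on $\gamma_i(\exp(tZ)u)$ bounds $t$, hence $\gamma_i(u)$, and
hence~$u$.
\end{proof}

Call $X\in\Lie n$ \emph{regular} if its components $X_\alpha$ and $X_\beta$ are
both nonzero. These are the elements of type $(3)$ for $\SL(3,\R)$, and of type
$(5)$ for $\SO(2,n)$.

\begin{lem}\label{regular}
Suppose that $\Lie u$ is pure and contains a regular element $X$. Then
$\Lie u=\R X$. If also $\Lie h=\R Z\oplus\Lie u$, then $\delta>0$ and $H$ is not
a CDS.
\end{lem}

\begin{proof}
The projection of $\Lie u$ to the line $\Lie u_\alpha$ is injective, so
$\Lie u=\R X$. From $[S,X]=\lambda X$ we get $\alpha(S)=\beta(S)=\lambda\ne0$.
Hence $\delta=\lambda^2>0$, $Y=0$ and $X=X_\alpha+X_\beta$. As $\alpha-\beta$ is
not a root, $[X,X_\alpha^T]$ and $[X,X_\beta^T]$ are nonzero multiples of the
simple coroots. So $S=[X,X^-]$ for some
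$X^-\in\Lie u_{-\alpha}+\Lie u_{-\beta}$, and $X,S,X^-$ span a copy of
$\Lie{sl}(2,\R)$. The Cartan decomposition of the corresponding subgroup gives
$H\subset C\exp(\R S)C$, with $C$ compact. Apply Proposition~\ref{walls}(1) to
$\exp(\R S)$.
\end{proof}

\section{Cartan-decomposition subgroups of $\SL(3,\R)$}\label{SL}

Inversion interchanges the walls, so a connected subgroup of $AN$ of dimension
at least~$2$ is a CDS as soon as it follows wall~$1$. Let $\tau$ be the
automorphism that reflects $g^{-1}$ in the antidiagonal. It preserves $A$ and
$N$, and interchanges $\alpha$ and~$\beta$.

\begin{proof}[\bf Proof of Theorem~\ref{main} for $\SL(3,\R)$]
By Corollary~\ref{rank2}, Proposition~\ref{walls}(1) and Lemma~\ref{regular},
only the following cases remain.

\Case{1}{Assume that $\Lie u$ is mixed.}
Take $X,X'\in\Lie u$ of types $(3)$ and $(2)$. One of $X'$ and $[X,X']$ is a
nonzero multiple of $E_{13}$, so $X^2\in\Lie u$. Therefore $U$ contains
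$\exp(tX-t^2X^2/2)=I+tX$. Since $X$ has rank~$2$, Lemma~\ref{tests}(1) shows
that $H$ is a CDS.

\medskip
In the other cases, all nonzero elements of $\Lie u$ have rank~$1$. So
$\sigma_2\le1$ on $U$, and $U$ avoids wall~$1$. This settles the case $H=U$. Let
$\Lie h=\R Z\oplus\Lie u$, and write $S=\diag(s_1,s_2,s_3)$.

\Case{2}{Assume that $\dim\Lie u=2$.}
The product of the $(1,2)$ and $(2,3)$ entries vanishes on $\Lie u$, so one of
them vanishes identically. Applying $\tau$ if necessary, we have
$\Lie u=\langle E_{12},E_{13}\rangle$. Then $H$ consists of the matrices
$\left(\begin{smallmatrix}e^{ts_1}&v\\0&e^{tB}\end{smallmatrix}\right)$, with
$v\in\R^2$ arbitrary and $B$ a fixed upper-triangular matrix. Choose the sign of
$Z$ so that $s_1\le0$. Then $B$ has a positive eigenvalue, and one of the two
rows of $e^{tB}$, say $b_t$, satisfies $\|b_t\|\asymp\|e^{tB}\|\to\infty$. Let
$v$ be $b_t$ rotated by a right angle. The resulting matrix has two orthogonal
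rows of length $\|b_t\|$, so $\sigma_1\asymp\sigma_2$. Thus $H$ is a CDS.

\Case{3}{Assume that $\Lie u=\R X$.}
Applying Lemma~\ref{flag} to $\operatorname{im}X\subset\ker X$, we may take
$X=E_{13}$. Then $\lambda=s_1-s_3$ and
\[ \delta=(s_1-s_2)(s_2-s_3). \]
If $Y\ne0$, then $Y$ lies in $\Lie u_\alpha$ or $\Lie u_\beta$, so $\delta=0$.

Suppose that $Y=0$ and $\delta\le0$. We may assume that $s_2\ge s_1,s_3$. For
$h_t=\exp(tS)+e^{ts_2}E_{13}\in H$, the limit of $e^{-ts_2}h_t$ has rank~$2$.
So $H$ is a CDS.

Otherwise, using $\tau$ and the sign of $Z$, we may assume that $Y=cE_{12}$ and
$s_1\ge s_2>s_3$, with $s_1>s_2$ or $c\ne0$. The elements of $\exp(tZ)U$ have
the form
\[ \begin{pmatrix}e^{ts_1}&cte^{ts_1}&*\\0&e^{ts_2}&0\\0&0&e^{ts_3}\end{pmatrix}. \]
For $t\ge1$, the rows and the upper-left $2\times2$ block give
\[ \sigma_1\gg(1+|c|t)e^{ts_1},\qquad e^{ts_2}/t\ll\sigma_2\le e^{ts_2},\qquad
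\sigma_3\le e^{ts_3}. \]
So $\gamma_1$ and $\gamma_2$ tend to infinity uniformly as $t\to+\infty$, and,
by inversion, also as $t\to-\infty$. By Lemma~\ref{tests}(2), $H$ is not a CDS.
\end{proof}

\begin{rem}\label{cmpSL}
The statements in \cite{OW} assume that $H$ is ``compatible with $A$.'' When
$\dim\Lie h/\Lie u=1$, this says that $Z=S+Y$ can be chosen as in
Notation~\ref{SY} without conjugating. Then $H=(H\cap A)\ltimes U$ exactly when
$Y=0$.

Items (1)--(3) of \cite[Thm.~4.5]{OW} together list the groups that satisfy one
of our conditions (1)--(3). In every other CDS, $\Lie u=\R X$ with $X$ of
rank~$1$, and $Y=0$. If $X$ is not a root vector, it has nonzero components in
$\Lie u_{\alpha+\beta}$ and in one simple root space. The other simple root then
vanishes on $S$, and $\delta=0$; these are items (4) and~(5). If $X=E_{ij}$,
then $\delta\le0$ says that the third eigenvalue of $S$ is not strictly between
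$s_i$ and~$s_j$. This is item~(6), as spelled out in \cite[Ex.~3.19]{OW}.
\end{rem}

\begin{proof}[\bf Proof of Corollary~\ref{minSL}]
Let $H$ be a minimal CDS that is not conjugate to $A$, and put
$V=\langle E_{13},E_{23}\rangle$.

Suppose that $H\subset AN$, and consider the three cases above. In Case~1,
$\Lie h=\langle X,X^2\rangle$, which is conjugate to the first displayed group.
Case~3 gives the second, after we permute the coordinates and rescale~$Z$. In
Case~2, we may apply $\tau$ and write $\Lie h=\R\diag(B,-\tr B)+V$. Suppose that
$B$ is diagonalizable, say $B=\diag(s_1,s_2)$. At most one of $s_1,s_2$ lies
strictly between the other two eigenvalues of~$S$. So $\R S+\R E_{13}$ or
$\R S+\R E_{23}$ gives a smaller CDS. Hence $B$ is a Jordan block, and we obtain
the third group.

Now suppose that $H$ is not triangularizable over~$\R$. It is solvable, since
otherwise the Iwasawa decomposition of its semisimple quotient would give a
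proper, closed, connected, cocompact subgroup. By Lie's theorem we may assume,
after an automorphism, that $\Lie h\subset\C\ltimes V$. Here $z\in\C$ acts on
$\R^3=\C\oplus\R$ as $\diag(z,-2\operatorname{Re}z)$, and the projection
$\Lie c$ of $\Lie h$ to $\C$ is not contained in~$\R$. So $\Lie h\cap V$ is $0$
or~$V$. If it is $0$, then $\Lie h$ is abelian and conjugate into $\C$. This is
impossible, because $\exp\C$ is the product of $\SO(2)$ and a one-parameter
subgroup of~$A$. Thus $\Lie h=\Lie c+V$. We have $\Lie c\ne i\R$, because
$\exp V$ is not a CDS. We have $\Lie c\ne\C$, because $\exp(\R+V)$ is one. What
remains is the fourth group. It is a CDS, since $\SO(2)H\supset\exp(\R+V)$.

Finally, all the listed groups are minimal. No CDS has dimension less than~$2$,
by Lemma~\ref{reduce} and Proposition~\ref{walls}. The only two-dimensional
subalgebra for the fourth group is~$V$. For the third there are also the
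algebras $\R Z+\R E_{13}$, in which $Z$ has a nilpotent part outside
$\R E_{13}$. These are excluded by Case~3.
\end{proof}

\section{Subgroups of $\SO(2,n)$ contained in $N$}\label{inN}

\begin{notation}\label{coords}
From now on $G=\SO(2,n)$. For $\phi,\eta\in\R$ and row vectors
$x,y\in\R^{n-2}$, put
\[
X=(\phi,x,y,\eta)=\begin{pmatrix}
0&\phi&x&\eta&0\\ &0&y&0&-\eta\\ &&0&-y^T&-x^T\\ &&&0&-\phi\\ &&&&0
\end{pmatrix},\qquad \Xi=\begin{pmatrix}x\\y\end{pmatrix},\qquad
q(X)=\|x\|^2+2\phi\eta .
\]
These matrices $X$ make up $\Lie n$, and
\begin{equation}\label{bracket}
[X,X']=(0,\ \phi y'-\phi'y,\ 0,\ x'\cdot y-x\cdot y').
\end{equation}
The four coordinates belong to the roots $\alpha$, $\alpha+\beta$, $\beta$,
$\alpha+2\beta$. On $S=\diag(s_1,s_2,0,\dots,0,-s_2,-s_1)$, these roots take
the values $s_1-s_2$, $s_1$, $s_2$, $s_1+s_2$. We use three ideals of
$\Lie a+\Lie n$:
\[ \Lie n_1=\{y=0\},\qquad \Lie n_2=\{\phi=0\},\qquad
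\Lie z=\Lie u_{\alpha+2\beta}. \]
The form $q$ has signature $(n-1,1)$ on $\Lie n_1$.
\end{notation}

\begin{lem}\label{types}
Let $X$ be a nonzero element of $\Lie n$.
\begin{enumerate}
\item If $y=0$, then $X^2=-q(X)E_{1,n+2}$. The type is $(3)$ if $q(X)\ne0$, and
$(2,2)$ if $q(X)=0$.
\item If $\phi=0$, the image of $X^2$ is the column space of $\Xi$, viewed in
$\langle e_1,e_2\rangle$. The type is $(2,2)$, $(3)$ or $(3,3)$, according as
$\Xi$ has rank $0$, $1$ or~$2$.
\item If $\phi\ne0$ and $y\ne0$, the type is $(5)$, and $X^3\in\Lie z$.
\end{enumerate}
\end{lem}

\begin{proof}
The first $n$ columns of $X$ lie in $\langle e_1,e_2\rangle$, so $X$ has rank at
most~$4$. In (1) the rank is~$2$, and $X^2$ is computed directly. In (2),
$X^3=0$, and the only nonzero block of $X^2$ is the upper-right one, which is
$-\Xi\Xi^T$ with its columns interchanged. This settles rank~$2$. If $\Xi$ has
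smaller rank, a rotation of $\langle e_1,e_2\rangle$, with the dual rotation of
the last two coordinates, reduces us to~(1). In (3),
$X^3=(0,0,0,-\phi\|y\|^2)$ and $X^4\ne0$.
\end{proof}

We call $X$ \emph{linear} if it has type $(3)$, and \emph{quadratic} if it has
type $(2,2)$ or $(3,3)$. The names refer, as in \cite[\S5]{OW}, to the size of
$\sigma_1\sigma_2$ compared with $\sigma_1$ along $\exp tX$.

\subsection{Mixed subalgebras}

\begin{lem}\label{partner}
If $\Lie u$ contains a regular element $X$ and $\dim\Lie u\ge2$, then either
$\Lie u=\R X+\Lie z$, or $\Lie u$ contains a linear element
$X'=(0,x',0,\eta')$.
\end{lem}

\begin{proof}
If $\Lie u\cap\Lie n_2\neq\Lie z$, choose $W\in\Lie u\cap\Lie n_2$ outside
$\Lie z$. By \eqref{bracket}, one of $W$ and $[X,W]$ will serve as~$X'$.
\end{proof}

\begin{prop}\label{mixed}
If $\Lie u$ is mixed, then $U$ is a CDS.
\end{prop}

\begin{proof}
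We show that $U$ follows both walls. If $X\in\Lie u$ is quadratic, the leading
coefficient of the polynomial $\exp tX$ has rank~$2$, so $U$ follows wall~$1$.

If $X\in\Lie u$ is linear, or if $X\in\Lie u$ is regular and
$\Lie z\subset\Lie u$, then $U$ contains the Cayley transform
\[ \exp\bigl(2tX+\tfrac23t^3X^3\bigr)=(I+tX)(I-tX)^{-1}=2(I-tX)^{-1}-I. \]
In both cases $X$ has only one nontrivial Jordan block. On that block,
$(I-tX)^{-1}$ is the upper-triangular part of the rank-one matrix
$(t^{j-i})_{i,j}$, whose other entries are bounded for $t\ge1$. So $\sigma_2$ is
bounded on this curve, and $U$ follows wall~$2$.

This leaves only the case in which $\Lie u$ contains a regular element
$X=(\phi,x,y,\eta)$ but does not contain $\Lie z$. Let $X'$ be the linear
element given by Lemma~\ref{partner}. Then $U$ follows wall~$2$, and
$x'\cdot y=0$ by~\eqref{bracket}. Scale $X'$ so that
$\|x'\|^2=\phi^2\|y\|^2/12$, and put
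\[ h_t=\exp(tX+t^2X'),\qquad a_t=\diag(t^2,t,1,\dots,1,t^{-1},t^{-2}). \]
Then $a_t^{-1}h_ta_t=\exp(\phi,x',y,0)+O(1/t)$. The $(1,n+2)$ entry of
$\exp(\phi,x',y,0)$ is $\phi^2\|y\|^2/24-\|x'\|^2/2=0$. Its $(1,n+1)$ and
$(2,n+2)$ entries are $\mp\phi\|y\|^2/6\neq0$. So the $(1,n+2)$ entry of the
polynomial $h_t$ is $O(t^3)$, its two neighbors have degree exactly~$3$, and all
other entries are $O(t^2)$. Thus $\lim t^{-3}h_t$ has rank~$2$, and $U$ follows
wall~$1$.
\end{proof}

\subsection{Pure subalgebras}

We call $\Lie u\ne0$ linear, or quadratic, if all its nonzero elements are.

\begin{lem}\label{position}
Let $H$ be a connected subgroup of $AN$. After a conjugation that keeps $H$ in
$AN$, we have $\Lie u\subset\Lie n_1$ if $\Lie u$ is linear, and
$\Lie u\subset\Lie n_2$ if $\Lie u$ is quadratic.
\end{lem}

\begin{proof}
The vector space $\Lie u$ lies in $\Lie n_1\cup\Lie n_2$, and hence in one of
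the two.

Suppose that $\Lie u\subset\Lie n_1$ is quadratic. Then $q$ vanishes on
$\Lie u$, so $\Lie u$ is a line $\R X$, with $X^2=0$. The image of $X$ is an
$H$-invariant, totally isotropic plane containing~$e_1$. Lemma~\ref{flag} moves
this plane to $\langle e_1,e_2\rangle$, and then $\Lie u=\Lie z$.

Suppose that $\Lie u\subset\Lie n_2$ is linear. For nonzero $X,X'\in\Lie u$,
write $\Xi=cv$ and $\Xi'=c'v'$, with columns $c,c'\in\R^2$ and rows $v,v'$. If
$c,c'$ were independent, then $v,v'$ would be parallel, because $\Xi+\Xi'$ has
rank at most~$1$. By \eqref{bracket}, $[X,X']$ would then be a nonzero element
of $\Lie z$, which is not linear. So the line $\operatorname{im}X^2=\R c$ does
not depend on $X$, and is therefore $H$-invariant. Lemma~\ref{flag} moves it to
$\R e_1$, and then $y=0$ on~$\Lie u$.
\end{proof}

\begin{prop}\label{pure}
If $\Lie u$ is linear, then $U$ avoids wall~$1$. If $\Lie u$ is quadratic, then
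$U$ avoids wall~$2$.
\end{prop}

\begin{proof}
Put $\Lie u$ in the position of Lemma~\ref{position}. In the linear case,
$\exp X=I+X-\frac12q(X)E_{1,n+2}$, and $|q(X)|\asymp\|X\|^2$ on $\Lie u$ by
compactness of the unit sphere. Hence
\begin{equation}\label{rows}
\text{the first row of $\exp X$ has norm $\asymp1+\|X\|^2$, and the others are
$O(1+\|X\|)$.}
\end{equation}
So $\sigma_1/\sigma_2\gg1+\|X\|$.

In the quadratic case, $\Xi$ never has rank~$1$, so
$\sigma_2(\Xi)\asymp\|\Xi\|$ by compactness. The matrix $\exp X$ has $\Xi$ as a
submatrix, and its upper-right $2\times2$ block is
$\diag(\eta,-\eta)+O(\|\Xi\|^2)$. A bound on $\sigma_2(\exp X)$ therefore bounds
first $\Xi$ and then~$\eta$.
\end{proof}

Together with Proposition~\ref{walls}(1) and Lemma~\ref{regular}, the last two
propositions prove Theorem~\ref{main} for subgroups of~$N$.

\begin{rem}\label{cmpN}
Condition (1) of \cite[Thm.~5.3]{OW} says that $\Lie u=\R X+\Lie z$ with $X$
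regular. Condition (2) says that $\dim\Lie u\ge2$, that some element is either
linear or of type $(2,2)$ with $\phi\ne0$, and that some nonzero element is not
linear. A pure algebra with an element of type $(2,2)$ and $\phi\ne0$ is a line,
by the proof of Lemma~\ref{position}. So each condition implies that $\Lie u$ is
mixed. Conversely, a mixed algebra satisfies (2) if it has a linear element, and
otherwise satisfies (1), by Lemma~\ref{partner}.
\end{rem}

\begin{proof}[\bf Proof of Corollary~\ref{minSO}]
Lemma~\ref{types} gives the types of the lines in each listed plane:
\[
\begin{array}{c|cccccc}
&\Lie m_1^0&\Lie m_1^1&\Lie m_2^0&\Lie m_2^1&\Lie m_3^0&\Lie m_3^1\\ \hline
\text{generic type}&(3)&(5)&(3)&(5)&(3,3)&(3,3)\\
\text{exceptional type}&(2,2)&(2,2)&(2,2)&(3)&(3)&(3)\\
\text{number of exceptional lines}&2&1&1&1&2&1
\end{array}
\]
So these abelian algebras are mixed, minimal, and pairwise nonconjugate. Each is
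normalized by a diagonal element of $\Or(2,n)$ of determinant $-1$, so it is
enough to classify up to conjugacy in $\Or(2,n)$.

Let $\Lie u$ be a minimal mixed subalgebra. If it contains the center $\Lie z$
of $\Lie n$, then it is spanned by $\Lie z$ and one element that is not
quadratic. If not, it is abelian. Indeed, if $[X,X']=(0,w,0,*)\ne0$, then either
$w=0$, or a further bracket with $\phi X'-\phi'X$ gives $(0,0,0,\pm\|w\|^2)$.
In both cases, then, $\Lie u$ is an abelian plane.

If $\Lie u$ has no linear element, then $\Lie u=\R X+\Lie z$ with $X$ regular,
by Lemma~\ref{partner}. Conjugation by $U_\beta$ makes $x=0$, and
$A\times\Or(n-2)$ then takes $\Lie u$ to $\Lie m_1^1$.

Now let $X'\in\Lie u$ be linear. If $y'\ne0$, then $\phi'=0$, so
$\Lie u\subset\Lie n_2$ by \eqref{bracket}, and a rotation makes $y'=0$. So
assume that $y'=0$. If $\Lie u\subset\Lie n_1$, it is a plane containing a null
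vector of $q$, so it is Lorentzian or degenerate. The stabilizer of $e_1$ and
$e_{n+2}$ acts on $\Lie n_1$ as the orthogonal group of~$q$. By Witt's theorem,
$\Lie u$ is conjugate to $\Lie m_1^0$ or~$\Lie m_2^0$.

Otherwise some $X\in\Lie u$ has $y\ne0$, and \eqref{bracket} gives $\phi'=0$ and
$y\perp x'$. Use $U_\beta$ to make $\eta'=0$, and subtract a multiple of $X'$
from $X$ to make $x\perp x'$. If $\phi\ne0$, conjugate by $\exp(0,0,x/\phi,0)$
to make $x=0$. If $\phi=0$, use $U_\alpha$ to make $x\perp y$. Then use
$U_{\alpha+\beta}$ to make $\eta=0$. These last conjugations fix~$X'$. Now
$A\times\Or(n-2)$ takes $\Lie u$ to $\Lie m_2^1$, $\Lie m_3^0$ or~$\Lie m_3^1$.
\end{proof}

\section{Subgroups of $\SO(2,n)$ that are not contained in $N$}\label{notinN}

\begin{proof}[\bf Proof of Theorem~\ref{main} for $\SO(2,n)$]
By Corollary~\ref{rank2}, Proposition~\ref{walls}(1), Lemma~\ref{regular} and
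Section~\ref{inN}, we may assume that $\Lie h=\R Z\oplus\Lie u$, with $\Lie u$
quadratic or linear. Apply Lemma~\ref{position}, and then write $Z=S+Y$ as in
Notation~\ref{SY}.

By Proposition~\ref{pure} and the proof of Proposition~\ref{mixed}, $U$ follows
one wall and avoids the other. If $H$ follows that other wall, it is a CDS. If
the corresponding $\gamma_i$ tends to infinity uniformly on $\exp(tZ)U$ as
$t\to+\infty$, then $H$ is not a CDS, by inversion and Lemma~\ref{tests}(2).
Throughout, $t\ge1$.

\Case{1}{Assume that $\Lie u$ is quadratic.}
Here $\Lie u\subset\Lie n_2$, and wall~$2$ is in question. If $\Lie u=\Lie z$,
then $\lambda=s_1+s_2$ and $\delta=2s_1s_2$. Otherwise $\Lie u$ has an element
$W=(0,x,y,\eta)$ of type $(3,3)$. The element
$[S,W]-s_2W=(0,(s_1-s_2)x,0,*)$ cannot be linear, so $s_1=s_2$. Then $\delta$ is
$s_1^2$ or $2s_1^2$, according to the type of the chosen eigenvector. So
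$\delta$ always has the sign of $s_1s_2$, and $\delta\le0$ implies
$\Lie u=\Lie z$.

\smallskip
(a) \emph{Suppose that $\delta>0$.} We may assume that $s_1,s_2>0$. Since $U$
fixes $e_1$ and $e_2$, the upper-left $2\times2$ block of $\exp(tZ)u$ does not
depend on~$u$. The inverse of this block tends to~$0$, so $\sigma_2\to\infty$
uniformly. Thus $H$ is not a CDS.

\smallskip
(b) \emph{Suppose that $\delta\le0$ and $Y\ne0$.} Since $s_1\ne s_2$ and
$Y\notin\Lie z$, we have $Y\in\Lie u_{\alpha+\beta}$ and $s_1=0$, or
$Y\in\Lie u_\beta$ and $s_2=0$. So $\delta=0$. Take the nonzero $s_i$ to be
positive. The upper-left $2\times n$ block of $\exp(tZ)u$ is
\[ \begin{pmatrix}1&0&tv\\0&e^{ts_2}&0\end{pmatrix}\quad\text{or}\quad
\begin{pmatrix}e^{ts_1}&0&0\\0&1&tv\end{pmatrix}, \]
for a fixed $v\ne0$. Again $\sigma_2\to\infty$ uniformly, and $H$ is not a CDS.

\smallskip
(c) \emph{Suppose that $\delta\le0$ and $Y=0$.} We may assume that
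$s_1\ge0\ge s_2$. Put $a=e^{ts_1}$, $b=e^{-ts_2}$ and
$h_t=\exp(tS)\exp(0,0,0,b)$. The rows and columns numbered $1$ and $n+1$ meet in
the submatrix $\left(\begin{smallmatrix}a&ab\\0&b\end{smallmatrix}\right)$, and
all other entries of $h_t$ are bounded. Changing the $0$ to a $1$ makes this
submatrix have rank~$1$. So $\sigma_2(h_t)$ is bounded, and $H$ is a CDS.

\Case{2}{Assume that $\Lie u$ is linear.}
Here $\Lie u\subset\Lie n_1$, and wall~$1$ is in question. The eigenvalues of
$\ad S$ on $\Lie n_1$ are $s_1-s_2$, $s_1$ and $s_1+s_2$. If $s_2\ne0$, they are
distinct, and $\Lie u$ meets $\Lie u_\alpha$ and $\Lie z$ trivially, so
$\Lie u\subset\Lie u_{\alpha+\beta}$. Whether or not $s_2=0$, we get
$\lambda=s_1$ and $\delta=(s_1^2-s_2^2)/2$. We may assume that $s_1\ge0$.

\smallskip
(a) \emph{Suppose that $\delta>0$.} By \eqref{rows}, the matrices $\exp(tS)u$
satisfy $\sigma_1/\sigma_2\gg e^{t(s_1-|s_2|)}$, uniformly in $u\in U$.
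Multiplication by $\exp tY$ changes $\gamma_1$ by only $O(1+\log t)$. So
$\gamma_1\to\infty$ uniformly, and $H$ is not a CDS.

\smallskip
(b) \emph{Suppose that $\delta=0$ and $Y\ne0$.} Rescale $Z$ so that $s_1=1$.
Then $s_2=1$ and $Y\in\Lie u_\alpha$, or $s_2=-1$ and $Y\in\Lie z$. The elements
of $\exp(tZ)U$ are the matrices $\exp(tS)\exp(tY+X)$, with
$X=(0,x,0,0)\in\Lie u$. The first row has norm $\asymp e^t(t+\|x\|^2)$. The
other rows are $O(e^t+\|x\|)$, because the second nonzero entry of $tY$ gets
multiplied by $e^{-t}$. Hence
\[ \frac{\sigma_1}{\sigma_2}\gg\frac{t+\|x\|^2}{1+\|x\|}\gg\sqrt t, \]
and $H$ is not a CDS.

\smallskip
(c) \emph{Suppose that $\delta<0$, or that $\delta=0$ and $Y=0$.} Then
$|s_2|\ge s_1$, and either $Y=0$, or $s_1=0$ and $Y\in\Lie u_{\alpha+\beta}$.
Fix a nonzero $X\in\Lie u$, and put
\[ W_t=tY+e^{t(|s_2|-s_1)/2}X\in\Lie u_{\alpha+\beta},\qquad
h_t=\exp(tS)\exp W_t\in H. \]
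The second term of $W_t$ dominates the first. So $e^{-t|s_2|}h_t$ converges, and
the $(1,n+2)$ entry of the limit is $-q(X)/2\ne0$. The limit also has a $1$ in
position $(2,2)$ or $(n+1,n+1)$, alone in its row and column. Its rank is
therefore at least~$2$, and $H$ is a CDS.
\end{proof}

\begin{rem}\label{cmpAN}
We recover \cite[Thms.~6.1 and~6.3]{OW}. Let $H$ be compatible with $A$ (see
Remark~\ref{cmpSL}). Only the case where $\dim\Lie h/\Lie u=1$ and $\Lie u$ is
pure and nonzero needs comment.

If $Y\ne0$, a CDS arises only in Case~2(c), where $\Lie u$ is linear and
$[S,\Lie u]=0$. So $Y$ and $\Lie u$ lie in $\Lie u_\omega$, for some
$\omega\in\{\beta,\alpha+\beta\}$ with $\omega(S)=0$, and $H$ is abelian.
Conversely, if $\Lie u$ meets such a root space nontrivially, we may take
$\lambda=0$, so $\delta<0$. This is Theorem~6.3.

Let $Y=0$. If $\Lie u\subset\Lie u_\omega$, then $\delta\le0$ says that the line
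$\R S$ makes an angle of at least $45^\circ$ with the coroot of~$\omega$. This
is item (5) of Theorem~6.1. Suppose that $\Lie u$ lies in no root space. The
proof shows that $\delta\le0$ forces $\Lie u$ into one eigenspace of $\ad S$, so
two positive roots agree on~$S$. The possibilities are these:
\[
\begin{array}{c|cccc}
\R S&\ker\alpha&\ker\beta&\ker(\alpha+\beta)&\ker(\alpha-\beta)\\ \hline
\text{eigenspace}&\Lie u_\beta+\Lie u_{\alpha+\beta}&\Lie n_1&
\Lie u_\beta+\Lie z&\Lie u_\alpha+\Lie u_\beta\\
\lambda^2/\tr(S^2)&1/4&1/2&1/2&1/10\\
\text{types outside the root spaces}&(3),\ (3,3)&(3),\ (2,2)&(3)&(5)
\end{array}
\]
Comparing with $\kappa$, we find that $\delta\le0$ exactly for type $(3)$ in the
first column and type $(2,2)$ in the second. These are items (3) and (4) of
Theorem~6.1, in which $H\cap N$ is understood to be nontrivial.
\end{rem}

\end{document}
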